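# A short proof of the Finkelberg–Ginzburg theorem on Cherednik algebras of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkelberg and Ginzburg proved that the spherical Cherednik algebra of a smooth curve is a quantum Hamiltonian reduction. We give a short, self-contained proof for all curves, parameters and twists. It includes a proof of the theorem of Etingof–Ginzburg and Gan–Ginzburg for the affine line. Injectivity follows from two trace identities, and the image is found by a first-order calculation. One flat base change then passes from the line to any curve.

## 1. The theorem

### 1.1. Setting

Let $C$ be a smooth complex curve, $n\ge1$ and $\kappa\in\mathbb C$. Put $V=\mathbb C^n$, $G=GL_n$, $W=S_n$ and $e=\frac1{n!}\sum_{\sigma\in W}\sigma$. Let $q:C^n\to S=C^{(n)}$ be the quotient map, and let $C^n_\circ$ be the complement of the diagonals $\Delta_{ij}$.

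The scheme $\mathrm{rep}^n_C$ parametrises length $n$ sheaves $\mathcal F$ on $C$ with an isomorphism $V\cong\Gamma(C,\mathcal F)$. Put $\mathcal X=\mathrm{rep}^n_C\times V$, and let $\varpi:\mathcal X\to S$ be the support map. Each $u\in\mathfrak{gl}_n$ gives a vector field $\vec uf(z)=\frac{d}{d\varepsilon}f(\exp(\varepsilon u)z)|_{\varepsilon=0}$ on $\mathcal X$. Put $\mathfrak g_\kappa=\{\vec u-\kappa\operatorname{tr}u\}$. A germ of a holomorphic function *has weight $\kappa$* if $\mathfrak g_\kappa$ kills it.

**Twists.** A closed 1-form $\theta$ defines an automorphism of differential operators that fixes functions and sends a vector field $\xi$ to $\xi+\theta(\xi)$. A Čech cocycle of closed 1-forms on $S$ therefore defines, by pull-back and gluing, twisted differential operators on $\mathcal X$ and on $C^n$. The twists $\psi_n$ of [FG] are of this kind, being complex multiples of first Chern classes. Fix any such twist $\psi_n$.

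We write $\psi_n+1$ for the further twist by $\mathcal L$, the square root of $\mathcal O_S(\text{discriminant})$ whose sections are the anti-invariant functions on $C^n$ with at most simple poles on the diagonals. In a local coordinate, $\mathcal L$ has the frame $1/\delta$, where $\delta=\prod_{i<j}(x_i-x_j)$.

We make the next three definitions in a local trivialisation of the twist. They glue, because each gluing map is analytically conjugation by a function $\exp\int\theta$ pulled back from $S$.

**The reduction** is the sheaf of algebras
$$\mathcal R=\big(\varpi_*\mathcal D_{\psi_n}(\mathcal X)\,/\,\varpi_*\mathcal D_{\psi_n}(\mathcal X)\,\mathfrak g_\kappa\big)^G .$$

**The Cherednik algebra** $\mathsf H_{\kappa,\psi_n+1}\subset q_*\mathcal D_{\psi_n+1}(C^n_\circ)\rtimes W$ is generated by $\mathcal O_{C^n}$, by $W$, and by the Dunkl operators
$$\xi+\kappa\sum_{i<j}f_{ij}\,s_{ij}. \tag{1}$$
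Here $\xi$ is a regular vector field. The function $f_{ij}$ is regular off $\Delta_{ij}$ and has the polar part of $\xi(h)/h$, where $h$ is a local equation of $\Delta_{ij}$. We regard $e\mathsf H_{\kappa,\psi_n+1}e$ as an algebra of $W$-invariant differential operators on $C^n_\circ$, identifying $Qe$ with $Q$. This algebra and $\mathcal R$ are filtered by order.

**The radial part map.** Define a slice $\iota:C^n_\circ\to\mathcal X$ by $\iota(c)=(\bigoplus_i\mathcal O_{c_i},\mathbf 1)$, where $\mathbf 1=(1,\dots,1)^T$. For a $G$-invariant operator $P$, define $P^\flat$ by
$$(Pf)\circ\iota=P^\flat(f\circ\iota)\qquad\text{for all $f$ of weight }\kappa .$$
Its existence is checked below. Let $\Phi(P)$ be $P^\flat$ acting on sections of $q^*\mathcal L$. In the frame $1/\delta$ this means $\Phi(P)=\delta P^\flat\delta^{-1}$. This is the map $\mathsf{twist}\circ\mathsf{rad}\circ r$ of [FG].

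> **Theorem** ([FG, Theorem 3.3.3]). For all $C$, $n$, $\kappa$ and $\psi_n$, the image of $\Phi$ is the spherical subalgebra. Moreover
> $$\Phi:\mathcal R\longrightarrow e\mathsf H_{\kappa,\psi_n+1}e$$
> is an isomorphism of sheaves of filtered algebras, and $\operatorname{gr}\Phi$ is an isomorphism.

**Normalisation.** The constants printed in [FG] are not mutually consistent, so we have fixed them as above. Their semi-invariant $\mathbf f$ has weight $\det^2$ and must be raised to the power $\kappa/2$. Their Dunkl operator is printed with $\kappa n(s_{ij}-1)$ where (1) has $\kappa s_{ij}$. The map $\Phi$ requires this change: for $C=\mathbb A^1$ its image contains
$$\sum_i\partial_i^2-\kappa(\kappa+1)\sum_{i\ne j}(x_i-x_j)^{-2}$$
(the operator $P_{02}$ below), whereas Dunkl operators written with $s_{ij}-1$ preserve regular functions.

The theorem also covers Etingof's convention [E], which has $\kappa(s_{ij}-1)$ in (1). The local automorphisms $\xi\mapsto\xi-\kappa\,\xi(\delta)/\delta$ identify our algebra with his algebra for the twist $\psi_n+(1+\kappa)c_1(\mathcal L)$.

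### 1.2. Previous proofs

For $C=\mathbb A^1$ the theorem is due to Etingof and Ginzburg [EG] for generic $\kappa$, and to Gan and Ginzburg [GG] for all $\kappa$. The proof in [GG] rests on the theorem that the scheme $[X,Y]+vw=0$ is a reduced complete intersection. That is proved by showing that the moment map is flat and determining the $n+1$ components of its zero fibre.

The proof in [FG] is the only one I know for general curves. It uses factorisation and induction on $n$ to reach the formal disc, and there it quotes three results:

- a second-order radial part calculation [GGS, §5];
- generation of the spherical algebra by operators of order at most two [EG, §10];
- the graded isomorphism of [GG].

Losev [L] reproved the case of the line by quantising symplectic resolutions. Bellamy, Levasseur, Nevins and Stafford [BLNS] construct radial part maps for polar representations by reduction to rank one. They prove surjectivity in many cases, and their theorem on the kernel concerns symmetric spaces.

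### 1.3. What is new

The contribution is the proof, which uses none of the results in §1.2.

1. A first-order calculation writes down preimages of all the generators $\sum_i x_i^aD_i^be$ at once for $\kappa\neq0$, and a short division argument handles $\kappa=0$. This replaces both the second-order calculation and the generation theorem.
2. The one fact needed about the moment map is proved directly with traces. Flatness, reducedness and the components of the zero fibre play no role.
3. On suitable Zariski charts, both sides of the theorem come from the line by the same flat base change. This replaces factorisation, induction on $n$ and completed Cherednik algebras.

The ingredients have precedents. Step 1 of Lemma 1 is Nakajima's argument for points [N, Lemma 2.9], run in the coordinate ring of the scheme. Steps 3 and 4 follow the treatment of commuting matrices by Domokos [Do] and Procesi [P2]; see also Vaccarino [V]. The matrix $L$ below is the quantum Lax matrix of [UHW], and its link with Dunkl operators is known [KPS, Ch]. Related matrix-derivative constructions occur in [CEE] and in the "Calogero representation" of matrix models [GRZ, Appendix A], [HLYZ]. The charts in Lemma 4 are those of [FG, §2.5], and we prove what we need about them.

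### 1.4. Results quoted

Besides the reductivity of $G$ and basic properties of étale maps, we use three classical facts.

* **(A)** The polynomial $G$-invariants of two matrices $X,Y$, a column $v$ and a row $w$ are generated by $\operatorname{tr}M$ and $wMv$, where $M$ runs over words in $X,Y$ [P1].
* **(B)** For $n\times n$ matrices $M_1,\dots,M_{n+1}$ over a commutative ring,
$$\sum_{\sigma\in S_{n+1}}\operatorname{sgn}\sigma\prod_{\text{cycles }(i_1\dots i_r)\text{ of }\sigma}\operatorname{tr}(M_{i_1}\cdots M_{i_r})=0 .$$
This expresses $\bigwedge^{n+1}V=0$; see [P1].
* **(C)** The operators $D_i=\partial_i+\kappa\sum_{j\ne i}(x_i-x_j)^{-1}s_{ij}$ commute [Du]. (The version with $s_{ij}-1$ is equivalent, by the automorphism in §1.1.)

## 2. The line: injectivity

In §§2–3 we take $C=\mathbb A^1$. Then $\mathcal X=\mathfrak{gl}_n\times V$, with coordinates $(X,v)$, and $\iota(x)=(\operatorname{diag}x,\mathbf 1)$. Write $\mathfrak h_\circ=C^n_\circ$, let $\mathcal D$ be the Weyl algebra of $\mathcal X$, and put
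$$R_\kappa=(\mathcal D/\mathcal D\mathfrak g_\kappa)^G=\mathcal D^G/(\mathcal D\mathfrak g_\kappa)^G .$$

Let $Y_{ji}$ and $w_i$ be the symbols of $\partial/\partial X_{ij}$ and $\partial/\partial v_i$. The symbol of $\vec u$ is $\operatorname{tr}\big(u([X,Y]+vw)\big)$. Put
$$B=\mathbb C[X,Y,v,w]\,/\,(\text{entries of }[X,Y]+vw).$$
Then $\operatorname{gr}(\mathcal D/\mathcal D\mathfrak g_\kappa)$ is a quotient of $B$. Since $G$ is reductive, we get a surjection
$$B^G\twoheadrightarrow\operatorname{gr}R_\kappa. \tag{2}$$

**Lemma 1.** *Evaluation at $(X,Y,v,w)=(\operatorname{diag}x,\operatorname{diag}y,\mathbf 1,0)$ is an isomorphism $B^G\to\mathbb C[x,y]^W$. The latter algebra is generated by the power sums $p_{ab}=\sum_ix_i^ay_i^b$.*

*Proof.* All computations take place over $B$, where $[X,Y]=-vw$.

*Step 1: $wMv=0$ for every word $M$, including the empty word.* Assume this for all words shorter than $M$. Swapping two adjacent, different letters of $M$ changes $wMv$ by
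$$\pm\, wM'[X,Y]M''v=\mp(wM'v)(wM''v)=0 .$$
So $wMv$ depends only on the numbers $a$ and $b$ of letters $X$ and $Y$ in $M$. Hence
$$0=\operatorname{tr}\big(X^a[X,Y^{b+1}]\big)=\sum_{k=0}^b\operatorname{tr}\big(X^aY^k[X,Y]Y^{b-k}\big)=-\sum_{k=0}^b wY^{b-k}X^aY^kv=-(b+1)\,wMv .$$

*Step 2.* By Step 1, $\operatorname{tr}(M'[X,Y]M'')=-wM''M'v=0$. So the trace of a word does not depend on the order of its letters. By (A), the elements $t_{ab}=\operatorname{tr}X^aY^b$ with $(a,b)\ne(0,0)$ generate $B^G$.

*Step 3.* Identity (B) writes any product of $n+1$ of these generators as a combination of shorter products. So the products $t_{\alpha_1}\cdots t_{\alpha_r}$ span $B^G$, where $\{\alpha_1,\dots,\alpha_r\}$ runs over multisets of nonzero pairs with $0\le r\le n$.

*Step 4.* These products evaluate to $p_{\alpha_1}\cdots p_{\alpha_r}$. For $\alpha_k=(a_k,b_k)$ put
$$m(\alpha_1,\dots,\alpha_r)=\sum_{i_1,\dots,i_r\text{ distinct}}\ \prod_k x_{i_k}^{a_k}y_{i_k}^{b_k}.$$
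Up to nonzero factors these are the $W$-orbit sums of monomials, so they form a basis of $\mathbb C[x,y]^W$. The product $p_{\alpha_1}\cdots p_{\alpha_r}$ equals $m(\alpha_1,\dots,\alpha_r)$ plus a combination of $m$'s with fewer arguments. Thus evaluation sends a spanning family to a basis, and so it is an isomorphism. ∎

We now construct $\Phi$. The map $G\times\mathfrak h_\circ\to\mathcal X$, $(g,x)\mapsto g\,\iota(x)$, is étale. Indeed, its differential at $(1,x)$ is
$$(u,\dot x)\mapsto([u,\operatorname{diag}x]+\operatorname{diag}\dot x,\ u\mathbf 1),$$
which is injective, and the dimensions agree.

In the coordinates $(g,x)$, the germs of weight $\kappa$ at a point of the slice are the functions $(\det g)^\kappa\varphi(x)$. An operator $P\in\mathcal D^G$ becomes a finite sum $\sum_k Z_k\otimes Q_k$, with $Z_k$ left-invariant on $G$ and $Q_k\in\mathcal D(\mathfrak h_\circ)$. Each $Z_k$ multiplies $(\det g)^\kappa$ by a scalar $z_k(\kappa)$ that is polynomial in $\kappa$. So $P^\flat=\sum_k z_k(\kappa)Q_k$.

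Write $\rho(f)=\delta\cdot(f\circ\iota)$. Then $\Phi=\Phi_\kappa$ is characterised by
$$\rho(Pf)=\Phi_\kappa(P)\,\rho(f)\qquad\text{for all $f$ of weight }\kappa. \tag{3}$$
It is therefore a filtered algebra homomorphism that factors through $R_\kappa$. For fixed $P$, the operator $\Phi_\kappa(P)$ is polynomial in $\kappa$.

**Lemma 2.** *For every $\kappa$, the map $\operatorname{gr}\Phi_\kappa:\operatorname{gr}R_\kappa\to\operatorname{gr}\mathcal D(\mathfrak h_\circ)$ is injective, with image $\mathbb C[x,y]^W$. Consequently $\Phi_\kappa$ is a filtered isomorphism from $R_\kappa$ onto its image, filtered by order.*

*Proof.* Let $P$ have order at most $d$. By the formula for $P^\flat$, the degree $d$ symbol of $\Phi_\kappa(P)$ at $(x,y)$ is that of $P$ at the covector which kills the orbit directions and restricts to $y$ on the slice. This covector is $(Y,w)=(\operatorname{diag}y,0)$. So the surjection (2), followed by $\operatorname{gr}\Phi_\kappa$, is the isomorphism of Lemma 1. ∎

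## 3. The line: the image

### 3.1. A first-order calculation

A *covector of weight $\kappa$* is a row $F=(F_1,\dots,F_n)$ of holomorphic germs with $F(gz)=(\det g)^\kappa F(z)g^{-1}$ for $g$ near $1$. Equivalently,
$$\vec uF=\kappa\operatorname{tr}(u)F-Fu\qquad(u\in\mathfrak{gl}_n). \tag{4}$$
We apply $\rho$ to covectors entry by entry. Consider the three operations
$$f\mapsto d_vf=\Big(\frac{\partial f}{\partial v_i}\Big)_i,\qquad F\mapsto\nabla F=\Big(\sum_j\frac{\partial F_j}{\partial X_{ij}}\Big)_i,\qquad F\mapsto FX^av .$$
They take functions to covectors, covectors to covectors, and covectors to functions. They are built from derivatives and natural contractions, so they are $G$-equivariant and preserve the weight. In particular
$$T_{ab}f=(\nabla^bd_vf)\,X^av$$
defines an operator $T_{ab}\in\mathcal D^G$, which does not depend on $\kappa$.

Let $L$ be the matrix of operators with $L_{ii}=\partial_i$ and $L_{ij}=\kappa/(x_i-x_j)$ for $i\ne j$. Put
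$$P_{ab}=\sum_{i,j}x_i^a\,(L^b)_{ij}\in\mathcal D(\mathfrak h_\circ)^W .$$
This operator is polynomial in $\kappa$, and its principal symbol is $p_{ab}$.

**Lemma 3.** $\Phi_\kappa(T_{ab})=\kappa P_{ab}$.

*Proof.* By (3), it suffices to prove the following for $f$ and $F$ of weight $\kappa$:
$$\rho(d_vf)_i=\kappa\,\rho(f),\qquad\rho(\nabla F)_i=\sum_jL_{ij}\,\rho(F)_j,\qquad\rho(FX^av)=\sum_ix_i^a\,\rho(F)_i .$$
The third identity is immediate. For the first, the vector field of $u=E_{ii}$ equals $\partial/\partial v_i$ at $\iota(x)$, and $\operatorname{tr}u=1$.

For the second, let $j\ne i$ and take $u=E_{ij}-E_{ii}$. Then
$$u\mathbf 1=0,\qquad[u,\operatorname{diag}x]=(x_j-x_i)E_{ij},\qquad\operatorname{tr}u=-1.$$
So at $\iota(x)$ the $j$-th entry of (4) reads
$$(x_j-x_i)\,\frac{\partial F_j}{\partial X_{ij}}=-\kappa F_j-F_i .$$
With $\varphi_j=F_j\circ\iota$, we obtain
$$(\nabla F)_i\circ\iota=\partial_i\varphi_i+\sum_{j\ne i}\frac{\varphi_i+\kappa\varphi_j}{x_i-x_j}.$$
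Now multiply by $\delta$ and use $\partial_i\delta=\delta\sum_{j\ne i}(x_i-x_j)^{-1}$. ∎

**Corollary.** *For every $\kappa$, all the $P_{ab}$ lie in the image of $\Phi_\kappa$.*

*Proof.* This is clear if $\kappa\ne0$. To include $\kappa=0$, note that $\Phi_0(T_{ab})=0$. So $T_{ab}\in\mathcal D\mathfrak g_0$ by Lemma 2. Write
$$T_{ab}=T'\vec I+T'',$$
where $I$ is the identity matrix and $T''$ lies in the left ideal generated by the $\vec u$ with $\operatorname{tr}u=0$. Projecting onto $G$-invariants, we may assume $T'\in\mathcal D^G$.

On functions of any weight $\kappa$, the operator $T''$ acts as $0$ and $\vec I$ acts as $n\kappa$. Hence $\kappa P_{ab}=n\kappa\,\Phi_\kappa(T')$ for all $\kappa$. This is an identity of polynomials in $\kappa$, so we may cancel $\kappa$. Thus $P_{ab}=\Phi_\kappa(nT')$ for all $\kappa$, including $0$. ∎

### 3.2. Proof of the theorem for the line

Let $H\subset\mathcal D(\mathfrak h_\circ)\rtimes W$ be generated by the $x_i$, the $D_i$ and $W$, and let $A=eHe$.

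The $D_i$ commute by (C), the group $W$ permutes them, and $[D_i,x_j]\in\mathbb CW$. So $H$ is spanned by the monomials $x^\alpha D^\beta\sigma$. Their symbols $x^\alpha y^\beta\sigma$ are linearly independent. Hence $\operatorname{gr}H=\mathbb C[x,y]\rtimes W$ and $\operatorname{gr}A=\mathbb C[x,y]^W$.

Since $s_{ij}D_i^be=D_j^be$, we have $D_i^{b+1}e=\sum_jL_{ij}D_j^be$. By induction $D_i^be=\sum_j(L^b)_{ij}\,e$, and therefore
$$P_{ab}\,e=\sum_ix_i^aD_i^b\,e\ \in A .$$

Thus $A$ is a subalgebra of $\mathcal D(\mathfrak h_\circ)$ that contains every $P_{ab}$ and has associated graded algebra $\mathbb C[x,y]^W$. By Lemma 2 and the Corollary, so is $\Phi_\kappa(R_\kappa)$. Any such subalgebra is generated by the $P_{ab}$: their symbols $p_{ab}$ generate $\mathbb C[x,y]^W$, so this follows by induction on the order.

Hence $\Phi_\kappa(R_\kappa)=A$. By Lemma 2, on the filtered pieces we have
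$$\Phi_\kappa:F_dR_\kappa\xrightarrow{\ \sim\ }F_dA\qquad\text{for all }d. \tag{5}$$

## 4. Arbitrary curves

Put $\Lambda=\mathbb C[x_1,\dots,x_n]^W$ and $S_0=\operatorname{Spec}\Lambda=(\mathbb A^1)^{(n)}$.

**Lemma 4.** *Every point of $S$ has arbitrarily small affine neighbourhoods $U$ for which some rational function $t$ on $C$ induces an étale map $U\to S_0$ and equivariant isomorphisms*
$$q^{-1}U\cong U\times_{S_0}\mathbb A^n,\qquad\varpi^{-1}U\cong U\times_{S_0}(\mathfrak{gl}_n\times V).$$

*Proof.* Choose an affine open $C'\subset C$ containing the support of the given divisor. By the Chinese remainder theorem, some $t\in\mathcal O(C')$ is injective on this support and has $dt\ne0$ there. Shrink $C'$ so that $t$ is étale. Then
$$\{(c,c'):c\ne c',\ t(c)=t(c')\}$$
is closed in $C'\times C'$. So the divisors on whose support $t$ is injective form an open subset of $C'^{(n)}$. Let $U$ be any affine neighbourhood of the given divisor inside this subset. Push-forward along $t$ defines the three maps.

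Let $E\in U$. The function $t$ identifies the formal neighbourhood of the support of $E$ with that of its image in $\mathbb A^1$. Over a finite-dimensional local $\mathbb C$-algebra, it therefore identifies the divisors, $n$-tuples and framed sheaves whose closed fibre lies over $E$ with those whose closed fibre lies over $t_*E$. These identifications commute with the support maps.

It follows that $U\to S_0$ is étale, and that the two maps to the fibre products are étale and bijective. A bijective étale morphism of schemes of finite type over $\mathbb C$ is an isomorphism. ∎

In particular $\mathcal X$ is smooth and $\varpi$ is affine. The map $G\times C^n_\circ\to\mathcal X$ is étale by base change, so $P^\flat$ exists exactly as in §2.

**Proof of the Theorem.** The statement is local on $S$. Take $U$ as in Lemma 4, small enough that $\psi_n$ is trivial on it. Put $x_i=t(c_i)$, and trivialise $\mathcal L$ by $1/\delta$. The ring $O=\mathcal O(U)$ is flat over $\Lambda$. We show that both sides of the theorem come from the line by applying $O\otimes_\Lambda-$, where $\Lambda$ acts by left multiplication.

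*The reduction.* Differential operators lift uniquely along étale maps, so Lemma 4 gives
$$\mathcal D(\varpi^{-1}U)=O\otimes_\Lambda\mathcal D,\qquad\mathcal D(q^{-1}U\cap C^n_\circ)=O\otimes_\Lambda\mathcal D(\mathfrak h_\circ).$$
These identifications respect the order filtrations and the group actions. The left ideal generated by $\mathfrak g_\kappa$ is $O\otimes_\Lambda\mathcal D\mathfrak g_\kappa$, and projection onto $G$-invariants is $\Lambda$-linear. Hence
$$F_d\mathcal R(U)=O\otimes_\Lambda F_dR_\kappa .$$

*The Cherednik algebra.* On $q^{-1}U$, the function $x_i-x_j$ is an equation of $\Delta_{ij}$. So a Dunkl operator (1) with $\xi=\sum a_i\partial_i$ differs from $\sum a_iD_i$ by an element of $\mathcal O(q^{-1}U)\rtimes W$. Thus $\mathsf H(U)$ is generated by $O$ and $H$.

For $a\in O$ we have
$$[D_i,a]=\partial_i(a)\in\mathcal O(q^{-1}U)=O\cdot\mathbb C[x],$$
and $a$ commutes with $W$ and the $x_i$. So $O\cdot H$ is already an algebra, and it equals $\mathsf H(U)$. By flatness, $\mathsf H(U)=O\otimes_\Lambda H$ and
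$$F_d\big(e\mathsf H(U)e\big)=O\otimes_\Lambda F_dA .$$

*The map.* The slice $\iota$ over $U$ is the base change of the slice for the line, and $\Phi$ is left $O$-linear. So over $U$ we have $\Phi=\mathrm{id}_O\otimes\Phi_\kappa$. By (5), it maps $F_d\mathcal R(U)$ isomorphically onto $F_d(e\mathsf H(U)e)$ for every $d$. This proves the statements about the image, the filtered isomorphism and the graded isomorphism. ∎

## References

- **[BLNS]** G. Bellamy, T. Levasseur, T. Nevins, J. T. Stafford, *Quantum Hamiltonian reduction for polar representations*, arXiv:2109.11467.
- **[CEE]** D. Calaque, B. Enriquez, P. Etingof, *Universal KZB equations: the elliptic case*, Progr. Math. 269 (2009).
- **[Ch]** O. Chalykh, *Quantum Lax pairs via Dunkl and Cherednik operators*, arXiv:1804.01766.
- **[Do]** M. Domokos, *Vector invariants of a class of pseudo-reflection groups and multisymmetric syzygies*, arXiv:0706.2154.
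- **[Du]** C. F. Dunkl, *Differential-difference operators associated to reflection groups*, Trans. Amer. Math. Soc. 311 (1989), 167–183.
- **[E]** P. Etingof, *Cherednik and Hecke algebras of varieties with a finite group action*, arXiv:math/0406499.
- **[EG]** P. Etingof, V. Ginzburg, *Symplectic reflection algebras, Calogero–Moser space, and deformed Harish-Chandra homomorphism*, Invent. Math. 147 (2002), 243–348.
- **[FG]** M. Finkelberg, V. Ginzburg, *Cherednik algebras for algebraic curves*, arXiv:0704.3494.
- **[GG]** W. L. Gan, V. Ginzburg, *Almost-commuting variety, D-modules, and Cherednik algebras*, arXiv:math/0409262.
- **[GGS]** V. Ginzburg, I. Gordon, J. T. Stafford, *Differential operators and Cherednik algebras*, arXiv:0803.3349.
- **[GRZ]** D. Gaiotto, M. Rapčák, Y. Zhou, *Deformed double current algebras, matrix extended $\mathcal W_\infty$ algebras, coproducts, and intertwiners from the M2-M5 intersection*, arXiv:2309.16929.
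- **[HLYZ]** S. Hu, S. Li, D. Ye, Y. Zhou, *Quantum algebra of Chern–Simons matrix model and large $N$ limit*, arXiv:2308.14046.
- **[KPS]** S. P. Khastgir, A. J. Pocklington, R. Sasaki, *Quantum Calogero–Moser models: integrability for all root systems*, J. Phys. A 33 (2000), 9033–9064.
- **[L]** I. Losev, *Isomorphisms of quantizations via quantization of resolutions*, arXiv:1010.3182.
- **[N]** H. Nakajima, *Lectures on Hilbert schemes of points on surfaces*, Amer. Math. Soc., 1999.
- **[P1]** C. Procesi, *The invariant theory of $n\times n$ matrices*, Adv. Math. 19 (1976), 306–381.
- **[P2]** C. Procesi, *Invariants of commuting matrices*, arXiv:1501.05190.
- **[UHW]** H. Ujino, K. Hikami, M. Wadati, *Integrability of the quantum Calogero–Moser model*, J. Phys. Soc. Japan 61 (1992), 3425–3427.
- **[V]** F. Vaccarino, *Linear representations, symmetric products and the commuting scheme*, arXiv:math/0602660.
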